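\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\bV}{\overline{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\title{The $L_p$ Minkowski inequality for zonoids for $-1\le p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharp $L_p$ mixed volume inequalities, with their equality conditions, are proved for zonoids in the range $-1\le p<1$. It is also shown that the deficit in the logarithmic Minkowski inequality for a zonoid is subadditive under Minkowski addition. Gage's isoperimetric inequality follows for zonoids of every dimension.
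\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, $n\ge2$. By a \emph{convex body} we mean a compact convex set with interior points. Its volume, support function and surface area measure are written $V(K)$, $h_K$ and $S_K$. Suppose that $K$ and $L$ contain the origin in their interiors. Lutwak's \cite{Lut} \emph{$L_p$ surface area measure} of $K$ is $h_K^{1-p}S_K$, and the \emph{$L_p$ mixed volume} of $K$ and $L$ is
$$
V_p(K,L)=\frac1n\int_{\Sn}h_L^ph_K^{1-p}\,dS_K=V(K)\int_{\Sn}\Big(\frac{h_L}{h_K}\Big)^p\,d\bV_K.
$$
Here $\bV_K=h_KS_K/(nV(K))$ is the \emph{cone-volume probability measure} of $K$.

The $L_p$ Minkowski problem asks which measures are $L_p$ surface area measures. For $0<p<1$, Zhu \cite{Zhu} solved it for polytopes, and Chen, Li and Zhu \cite{CLZ} extended the existence theorem to general measures. Zhu singled out the shortage of mixed volume inequalities as a reason for the difficulty of the range $p<1$.

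For $p\ge0$ the basic inequality is now known. The \emph{logarithmic Minkowski inequality} for origin-symmetric bodies is
\begin{equation}\label{logM}
D_K(L):=\int_{\Sn}\log\frac{h_L}{h_K}\,d\bV_K-\frac1n\log\frac{V(L)}{V(K)}\ \ge\ 0.
\end{equation}
It implies, for $p>0$, the $L_p$ Minkowski inequality
\begin{equation}\label{LpM}
\big(V_p(K,L)/V(K)\big)^{1/p}\ge\big(V(L)/V(K)\big)^{1/n}.
\end{equation}
Inequality \eqref{logM} was conjectured, and proved in the plane, by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. Saroglou \cite{Sar} treated unconditional bodies, and van Handel \cite{vH} the case where $K$ is a zonoid. For \eqref{LpM} with $p$ near $1$, see Kolesnikov and Milman \cite{KM} and Chen, Huang, Li and Liu \cite{CHLL}. A proof of \eqref{logM} in general appears in a recent preprint of OpenAI \cite{OAI}. Liu, Sun and Xiong \cite{LSX} extended it to bodies with centroid at the origin and found the equality cases.

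For every $p<0$, inequality \eqref{LpM} is false, already for two boxes. In the plane there is a sharp substitute. Define the \emph{Steiner numbers} $\lambda_1,\dots,\lambda_n\in\mathbb C$ of $L$ relative to $K$ by
\begin{equation}\label{steiner}
V(L+sK)=V(K)\prod_{i=1}^n(s+\lambda_i),\qquad s\ge0.
\end{equation}
For origin-symmetric plane bodies, Bonnesen's inequality says that $\lambda_1,\lambda_2$ are real and that $h_L/h_K$ lies between them. Hence, for $n=2$ and every convex function $F$,
\begin{equation}\label{GO}
\int_{\Sn}F\Big(\frac{h_L}{h_K}\Big)\,d\bV_K\le\frac1n\sum_{i=1}^nF(\lambda_i).
\end{equation}
The choice $F(t)=-\log t$ is \eqref{logM}. The choice $F(t)=1/t$ is the inequality behind Gage's work on curve shortening \cite{G1,G2}. Green and Osher \cite{GrO} proved a companion of \eqref{GO} for radii of curvature, and Xi \cite{Xi} has found planar inequalities of Brunn--Minkowski type for $p\le0$. For $n\ge3$ the Steiner numbers need not be real, and Bonnesen's argument is not available.

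A \emph{zonoid} is a limit of finite sums of segments. In this paper all zonoids are origin-symmetric and have interior points. Every origin-symmetric plane convex body is a zonoid. We say that convex bodies $L_1,\dots,L_m$ \emph{split with} a zonoid $Z$ if $Z=Z_1+\dots+Z_k$, where the $Z_j$ are origin-symmetric convex sets spanning complementary subspaces, and each $L_i$ is a translate of $a_{i1}Z_1+\dots+a_{ik}Z_k$ for some $a_{ij}>0$.

Our main results are the following.

\medskip
\noindent\textbf{Theorem A.} \emph{If $Z$ is a zonoid and $L_1,L_2$ are origin-symmetric convex bodies in $\R^n$, then}
\begin{equation}\label{sub}
D_Z(L_1+L_2)\le D_Z(L_1)+D_Z(L_2),
\end{equation}
\emph{with equality if and only if $L_1,L_2$ split with $Z$.}

\medskip
\noindent\textbf{Theorem B.} \emph{Let $Z$ be a zonoid and $L$ an origin-symmetric convex body in $\R^n$, and let $\lambda_1,\dots,\lambda_n$ be the Steiner numbers of $L$ relative to $Z$. Then, with the principal branch of the power,}
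$$
\frac{V_p(Z,L)}{V(Z)}\le\frac1n\sum_{i=1}^n\lambda_i^p\quad(-1\le p<0),\qquad\qquad
\frac{V_p(Z,L)}{V(Z)}\ge\frac1n\sum_{i=1}^n\lambda_i^p\quad(0<p<1).
$$
\emph{In each case equality holds if and only if $L$ splits with $Z$.}

\medskip
In fact we prove \eqref{GO} for every zonoid $K$ and every operator convex $F$. We also show that ordinary convexity of $F$ is not enough in $\R^3$.

Since $D_Z(2L)=D_Z(L)$, the case $L_1=L_2$ of Theorem A is \eqref{logM} for zonoids. For $0<p<1$ the inequality in Theorem B sharpens \eqref{LpM}, but it can also be deduced from \eqref{logM}; see Section 5. To our knowledge, Theorem A and the range $-1\le p<0$ of Theorem B are new for $n\ge3$. The case $p=-1$ reads
\begin{equation}\label{gage}
\frac1{V(Z)}\int_{\Sn}\frac{h_Z^2}{h_L}\,dS_Z\le\frac1{V(L)}\int_{\Sn}h_Z\,dS_L.
\end{equation}

The proofs do not use \cite{vH}, \cite{OAI} or \cite{LSX}. We represent convex bodies by convex functions on $\R^n$ with proportional Monge--Amp\`ere measures. This idea is due to Gromov \cite{Gro} and to Alesker, Dar and Milman \cite{ADM}. What we add is a choice of the function for a zonoid whose cofactor matrix is a superposition of straight lines. This reduces the inequalities to Jensen's inequality on each line.

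We have not been able to remove the hypothesis that $Z$ is a zonoid. In particular, we do not settle whether an even measure can have a non-symmetric solution to the $L_p$ Minkowski problem for $0\le p<1$. The link between that question and \eqref{gage} is explained at the end of the paper.

Section 2 fixes the notation and states the known results that are used. Section 3 studies the Monge--Amp\`ere equation attached to a zonoid. Theorem A is proved in Section 4, and Theorem B in Section 5.

\section{Preliminaries}

Our reference for convex bodies is Schneider \cite{Sch}. We write $x\cdot y$ for the inner product, $B^n$ for the unit ball, and $du$ for spherical Lebesgue measure. The \emph{half-width} of a convex body $L$ is
$$
b_L(u)=\tfrac12\big(h_L(u)+h_L(-u)\big).
$$
It is positive and translation invariant, and it equals $h_L$ when $L$ is origin-symmetric. For arbitrary convex bodies $K,L$,
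$$
nV_1(K,L)=\int_{\Sn}h_L\,dS_K=\lim_{t\to0^+}\frac{V(K+tL)-V(K)}t.
$$

Since the left side of \eqref{steiner} is positive for $s\ge0$, the Steiner numbers lie in $\mathbb C\setminus(-\infty,0]$. The non-real ones occur in conjugate pairs. Comparing coefficients in \eqref{steiner} and differentiating its logarithm, we get
\begin{equation}\label{roots}
\frac1n\sum_{i=1}^n\lambda_i=\frac{V_1(K,L)}{V(K)},\qquad
\frac1n\sum_{i=1}^n\frac1{s+\lambda_i}=\frac{V_1(L+sK,K)}{V(L+sK)}\quad(s\ge0).
\end{equation}

A convex body $Z$ is a zonoid if and only if
\begin{equation}\label{gen}
h_Z(x)=\int_{\Sn}|x\cdot v|\,dm(v)
\end{equation}
for a finite Borel measure $m$ that is not concentrated on a great subsphere. For $\mathbf v=(v_1,\dots,v_{n-1})$, let $N(\mathbf v)$ be the vector with $x\cdot N(\mathbf v)=\det(x,v_1,\dots,v_{n-1})$ for all $x$. When $N(\mathbf v)\neq0$, put $u(\mathbf v)=N(\mathbf v)/|N(\mathbf v)|$. Integrals with respect to $m^{n-1}$ are taken over the set where $N\ne0$. The measure $S_Z$ is even, and for every even bounded Borel function $f$,
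\begin{equation}\label{SZ}
\int_{\Sn}f\,dS_Z=\frac{2^n}{(n-1)!}\int f(u(\mathbf v))\,|N(\mathbf v)|\,dm^{n-1}(\mathbf v);
\end{equation}
see \cite[Section 5.3]{Sch}.

Suppose that $Z=Z_1+\dots+Z_k$, where the $Z_j$ are origin-symmetric and span complementary subspaces of dimensions $d_j$. Let $L$ be a translate of $\sum a_jZ_j$, with $a_j>0$. Then
\begin{equation}\label{dsvol}
V(L)=V(Z)\prod_ja_j^{d_j}.
\end{equation}
The measure $S_Z$ is concentrated on the disjoint sets $\Omega_j=\{u\in\Sn: u\perp Z_i\text{ for all }i\neq j\}$. Differentiating \eqref{dsvol} in $a_j$ gives $\int h_{Z_j}\,dS_Z=d_jV(Z)$. Therefore
\begin{equation}\label{dsmeas}
\bV_Z(\Omega_j)=d_j/n,\qquad b_L=a_jh_Z\ \text{ on }\Omega_j.
\end{equation}

We use two results from analysis. The first combines the Brenier--McCann theorem with Caffarelli's regularity theory \cite{Caf}. For this form of it, see \cite{ADM} or \cite{CF}.

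\begin{theorem}\label{transport}
Let $L$ be a convex body, and let $f$ be a smooth positive function on $\R^n$ with integral $V(L)$. Then there is a convex function $w\in C^2(\R^n)$ such that $\det D^2w=f$ and $\nabla w$ pushes $f(z)\,dz$ forward to Lebesgue measure on $L$.
\end{theorem}

The second is the integral representation of operator convex functions; see \cite[Section 5]{FHR}.

\begin{theorem}\label{opconv}
A function $F:(0,\infty)\to\R$ is operator convex if and only if
\begin{equation}\label{rep}
F(t)=\alpha+\beta t+\gamma(t-1)^2+\int_{[0,\infty)}\frac{(t-1)^2}{t+s}\,d\nu(s),
\end{equation}
where $\alpha,\beta\in\R$, $\gamma\ge0$, and $\nu$ is a positive measure with $\int(1+s)^{-1}\,d\nu(s)<\infty$.
\end{theorem}

Formula \eqref{rep} extends $F$ analytically to $\mathbb C\setminus(-\infty,0]$, and this gives meaning to $F(\lambda_i)$. The functions $t^p$ for $-1\le p<0$, and $-t^p$ for $0<p<1$, are operator convex \cite[Chapter V]{Bha}.

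\section{A Monge--Amp\`ere equation related to a zonoid}

Throughout this section $Z$ is the zonoid given by \eqref{gen}. Let $\chi(t)=\sqrt{1+t^2}$, and define
$$
\varphi(z)=\int_{\Sn}\chi(z\cdot v)\,dm(v),\qquad
\rho(z)=D^2\varphi(z)=\int_{\Sn}\chi''(z\cdot v)\,v\otimes v\,dm(v).
$$
The function $\varphi$ is smooth, and $\rho$ is positive definite. Since $|\chi'|\le1$, the gradient of $\varphi$ takes its values in $Z$. Since $\chi'(t)\to\pm1$ as $t\to\pm\infty$, dominated convergence gives
\begin{equation}\label{phiw}
\int_\R u\cdot\rho(y+su)u\,ds=2h_Z(u)\qquad(u\in\Sn,\ y\in\R^n).
\end{equation}

Define a measure $\Gamma$ on the pairs $(u,y)$ with $u\in\Sn$ and $y\in u^\perp$ by
$$
\int G\,d\Gamma=\frac1{(n-1)!}\int|N(\mathbf v)|^2\int_{u(\mathbf v)^\perp}G(u(\mathbf v),y)\prod_{i=1}^{n-1}\chi''(y\cdot v_i)\,dy\,dm^{n-1}(\mathbf v).
$$
We regard $(u,y)$ as the line $y+\R u$. The next lemma is the only place where the structure of a zonoid is used.

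\begin{lemma}\label{lines}
If $f$ is an even bounded Borel function on $\Sn$, then
\begin{equation}\label{marg}
\int f(u)\,d\Gamma(u,y)=\frac12\int_{\Sn}f\,dS_Z.
\end{equation}
If $Y$ is a continuous field of positive semidefinite matrices on $\R^n$, then
\begin{equation}\label{decomp}
\int_{\R^n}\tr(\rho^{-1}Y)\det\rho\,dz=\int\Big(\int_\R u\cdot Y(y+su)u\,ds\Big)\,d\Gamma(u,y).
\end{equation}
In particular, $\int_{\R^n}\det\rho\,dz=V(Z)$.
\end{lemma}

\begin{proof}
The linear map $y\mapsto(y\cdot v_1,\dots,y\cdot v_{n-1})$ from $u(\mathbf v)^\perp$ to $\R^{n-1}$ has Jacobian $|N(\mathbf v)|$, and $\int_\R\chi''=2$. Thus
$$
\int_{u(\mathbf v)^\perp}\prod_{i=1}^{n-1}\chi''(y\cdot v_i)\,dy=\frac{2^{n-1}}{|N(\mathbf v)|},
$$
and \eqref{marg} follows from \eqref{SZ}.

Write $\cof\rho=(\det\rho)\rho^{-1}$. By the Cauchy--Binet formula, for $x\in\R^n$,
$$
x\cdot(\cof\rho(z))x=\frac{d}{dt}\Big|_{t=0}\det(\rho(z)+t\,x\otimes x)
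=\frac1{(n-1)!}\int(x\cdot N(\mathbf v))^2\prod_{i=1}^{n-1}\chi''(z\cdot v_i)\,dm^{n-1}(\mathbf v).
$$
Hence
$$
\tr(\rho^{-1}Y)\det\rho=\frac1{(n-1)!}\int N(\mathbf v)\cdot Y(z)N(\mathbf v)\prod_{i=1}^{n-1}\chi''(z\cdot v_i)\,dm^{n-1}(\mathbf v).
$$
Integrate in $z$ and use Tonelli's theorem. For fixed $\mathbf v$, write $z=y+su(\mathbf v)$ with $y\perp u(\mathbf v)$. Each $v_i$ is orthogonal to $u(\mathbf v)$, so the product of the $\chi''(z\cdot v_i)$ does not depend on $s$. This gives \eqref{decomp}.

Finally, take $Y=\rho$. By \eqref{phiw} and \eqref{marg},
$$
n\int_{\R^n}\det\rho\,dz=\int2h_Z\,d\Gamma=\int_{\Sn}h_Z\,dS_Z=nV(Z).\qedhere
$$
\end{proof}

Thus
$$
dP=\frac{\det\rho}{V(Z)}\,dz
$$
is a probability measure on $\R^n$. For each convex body $L$, Theorem \ref{transport} gives a convex function $w_L\in C^2(\R^n)$ whose gradient pushes $V(L)\,P$ forward to Lebesgue measure on $L$. Its Hessian $\tau_L=D^2w_L$ satisfies
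\begin{equation}\label{MA}
\det\tau_L=\frac{V(L)}{V(Z)}\det\rho.
\end{equation}
In particular, $\tau_L$ is positive definite. Since $\nabla w_L$ is continuous and $P$ has a positive density, $\nabla w_L(\R^n)$ is a dense subset of $L$.

We record what is needed about these solutions.

\begin{lemma}\label{pot}
Let $L,L_1,L_2$ be convex bodies. For $u\in\Sn$ and $y\in\R^n$,
\begin{equation}\label{width}
\lim_{s\to\infty}u\cdot\nabla w_L(y+su)=h_L(u),\qquad\int_\R u\cdot\tau_L(y+su)u\,ds=2b_L(u).
\end{equation}
Moreover,
\begin{equation}\label{sum}
\int_{\R^n}\det(\tau_{L_1}+\tau_{L_2})\,dz\le V(L_1+L_2),
\end{equation}
and
\begin{equation}\label{inv}
\frac1n\int\tr(\tau_L^{-1}\rho)\,dP\le\frac{V_1(L,Z)}{V(L)}.
\end{equation}
\end{lemma}

\begin{proof}
The limit in \eqref{width} exists by convexity, and it is at most $h_L(u)$. For any $z\in\R^n$,
$$
\big(\nabla w_L(y+su)-\nabla w_L(z)\big)\cdot(y+su-z)\ge0.
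$$
Divide by $s$ and let $s\to\infty$. Since $\nabla w_L$ is bounded, the limit is at least $u\cdot\nabla w_L(z)$. Taking the supremum over $z$ proves the first formula. Applying it to $u$ and to $-u$ proves the second.

The function $w_{L_1}+w_{L_2}$ is strictly convex. Its gradient is therefore an injective $C^1$ map into $L_1+L_2$, and \eqref{sum} follows by a change of variables.

In the same way, for $t>0$,
$$
V(L+tZ)\ge\int_{\R^n}\det(\tau_L+t\rho)\,dz\ge\int_{\R^n}\big(1+t\tr(\tau_L^{-1}\rho)\big)\det\tau_L\,dz.
$$
By \eqref{MA}, the last integral equals $V(L)\big(1+t\int\tr(\tau_L^{-1}\rho)\,dP\big)$. Subtract $V(L)$, divide by $t$, and let $t\to0^+$. This gives \eqref{inv}.
\end{proof}

The following comparison is the main step. The matrix field in it is not required to be a Hessian.

\begin{lemma}\label{compare}
Let $X$ be a continuous field of positive definite matrices on $\R^n$, and let $g$ be an even positive continuous function on $\Sn$. Suppose that
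\begin{equation}\label{hyp}
\int_\R u\cdot X(y+su)u\,ds\le2g(u)\qquad(u\in\Sn,\ y\in\R^n).
\end{equation}
Let $F:(0,\infty)\to\R$ be strictly convex and strictly decreasing, and put $A=\rho^{-1/2}X\rho^{-1/2}$. Then
\begin{equation}\label{key}
\int_{\Sn}F\Big(\frac g{h_Z}\Big)\,d\bV_Z\le\frac1n\int\tr F(A)\,dP,
\end{equation}
where the right side is well defined in $(-\infty,\infty]$. If equality holds, then
\begin{equation}\label{eig}
X(z)u=\frac{g(u)}{h_Z(u)}\,\rho(z)u\qquad\text{for all }z\in\R^n\text{ and }u\in\supp S_Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\rho^{1/2}F(A)\rho^{1/2}$, so that $\tr(\rho^{-1}Y)=\tr F(A)$. By convexity there are constants $a,b\ge0$ with $F(t)+at+b\ge0$ for all $t>0$. Then $Y+aX+b\rho$ is positive semidefinite. By \eqref{phiw}, \eqref{hyp} and \eqref{marg}, both sides of \eqref{decomp} are finite for the fields $X$ and $\rho$. Hence \eqref{decomp} holds for $Y$, with values in $(-\infty,\infty]$.

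Fix a line $y+\R u$, and on it put
$$
q=u\cdot\rho u,\qquad k=u\cdot Xu,\qquad\xi=\rho^{1/2}u.
$$
Then $|\xi|^2=q$ and $\xi\cdot A\xi=k$. Expanding $\xi$ in an orthonormal eigenbasis of $A$ and using Jensen's inequality, we get
\begin{equation}\label{J1}
u\cdot Yu=\xi\cdot F(A)\xi\ge qF(k/q).
\end{equation}
By \eqref{phiw}, $q\,ds/(2h_Z(u))$ is a probability measure on the line. Jensen's inequality, followed by \eqref{hyp} and the monotonicity of $F$, gives
\begin{equation}\label{J2}
\int_\R qF(k/q)\,ds\ge2h_Z(u)F\Big(\frac1{2h_Z(u)}\int_\R k\,ds\Big)\ge2h_Z(u)F\Big(\frac{g(u)}{h_Z(u)}\Big).
\end{equation}
Now integrate with respect to $\Gamma$. By Lemma \ref{lines},
$$
V(Z)\int\tr F(A)\,dP\ge\int2h_ZF(g/h_Z)\,d\Gamma=\int_{\Sn}F(g/h_Z)\,h_Z\,dS_Z,
$$
which is \eqref{key}.

Suppose that equality holds. Then, on $\Gamma$-almost every line, there is equality in \eqref{J2}, and in \eqref{J1} for almost every $s$. Equality in \eqref{J1} means that $\xi$ is an eigenvector of $A$, with eigenvalue $k/q$. Equality in \eqref{J2} means that $k/q$ is constant on the line and equals $g(u)/h_Z(u)$. Thus the equation in \eqref{eig} holds along $\Gamma$-almost every line.

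For fixed $\mathbf v$, the density of $\Gamma$ in $y$ is positive. By continuity, for $m^{n-1}$-almost every $\mathbf v$, the equation holds for $u=u(\mathbf v)$ and all $z\in\R^n$. The set of $u\in\Sn$ for which it holds for all $z$ is closed and symmetric. By \eqref{SZ} this set has full $S_Z$ measure, so it contains $\supp S_Z$.
\end{proof}

The equality conditions will come from the next lemma.

\begin{lemma}\label{split}
Let $L_1,\dots,L_m$ be convex bodies such that
$$
\tau_{L_i}(z)u=\frac{b_{L_i}(u)}{h_Z(u)}\,\rho(z)u\qquad(z\in\R^n,\ u\in\supp S_Z,\ 1\le i\le m).
$$
Then $L_1,\dots,L_m$ split with $Z$. The coefficients $a_{ij}$ can be taken to be values of $b_{L_i}/h_Z$.
\end{lemma}

\begin{proof}
The set $\supp S_Z$ contains a basis of $\R^n$. In this basis each $J_i=\rho(z)^{-1}\tau_{L_i}(z)$ is diagonal, with entries that do not depend on $z$ and are values of $b_{L_i}/h_Z$. Let $\R^n=E_1\oplus\dots\oplus E_k$ be the decomposition into the joint eigenspaces of $J_1,\dots,J_m$. Let $a_{ij}$ be the eigenvalue of $J_i$ on $E_j$, and let $\pi_j$ be the projection onto $E_j$ along the other summands.

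Let $x\in E_j$ and $x'\in E_l$, with $j\neq l$. Choose $i$ with $a_{ij}\ne a_{il}$. Since $\tau_{L_i}$ and $\rho$ are symmetric,
$$
a_{ij}\,x'\cdot\rho x=x'\cdot\tau_{L_i}x=a_{il}\,x'\cdot\rho x.
$$
Thus $x'\cdot\rho(z)x=0$ for all $z$. It follows that $\varphi-\sum_j\varphi\circ\pi_j$ is constant. Since $\tau_{L_i}=\rho J_i$, the function $w_{L_i}-\sum_ja_{ij}\,\varphi\circ\pi_j$ has zero Hessian, and so is affine.

As $t\to\infty$, we have $\varphi(tz)/t\to h_Z(z)$, and $w_{L_i}(tz)/t\to h_{L_i}(z)$ by \eqref{width}. Hence there are $x_i\in\R^n$ such that
$$
h_Z(z)=\sum_jh_Z(\pi_jz),\qquad h_{L_i}(z)=x_i\cdot z+\sum_ja_{ij}h_Z(\pi_jz).
$$
The function $h_Z\circ\pi_j$ is the support function of the origin-symmetric set $Z_j=\pi_j^TZ$. These sets span the complementary subspaces $\pi_j^T\R^n$. Therefore $Z=\sum_jZ_j$ and $L_i=x_i+\sum_ja_{ij}Z_j$.
\end{proof}

\section{The logarithmic Minkowski deficit for zonoids ($p=0$)}

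This section contains the proof of Theorem A. For origin-symmetric $L_1,L_2$, inequality \eqref{sub} is a rearrangement of \eqref{harm} below. So it suffices to prove the following, in which $L_1$ and $L_2$ need not be symmetric.

\begin{theorem}\label{thmA}
If $Z$ is a zonoid and $L_1,L_2$ are convex bodies in $\R^n$, then
\begin{equation}\label{harm}
\int_{\Sn}\log\frac{b_{L_1}b_{L_2}}{(b_{L_1}+b_{L_2})\,h_Z}\,d\bV_Z\ge\frac1n\log\frac{V(L_1)V(L_2)}{V(L_1+L_2)V(Z)},
\end{equation}
with equality if and only if $L_1,L_2$ split with $Z$.
\end{theorem}

\begin{proof}
Write $b_i=b_{L_i}$ and $\tau_i=\tau_{L_i}$, and put
$$
X=(\tau_1^{-1}+\tau_2^{-1})^{-1},\qquad g=\frac{b_1b_2}{b_1+b_2},\qquad\theta=\frac{b_2}{b_1+b_2}.
$$
At each point of $\R^n$,
\begin{equation}\label{par}
u\cdot Xu=\min\{x_1\cdot\tau_1x_1+x_2\cdot\tau_2x_2:\ x_1+x_2=u\},
\end{equation}
and the minimum is attained only at $x_i=\tau_i^{-1}Xu$. The choice $x_1=\theta(u)u$ gives
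\begin{equation}\label{up}
u\cdot Xu\le\theta(u)^2\,u\cdot\tau_1u+(1-\theta(u))^2\,u\cdot\tau_2u.
\end{equation}
By \eqref{width}, the integral of the right side of \eqref{up} along any line of direction $u$ is
$$
2\theta^2b_1+2(1-\theta)^2b_2=2g.
$$
Thus \eqref{hyp} holds. Lemma \ref{compare}, with $F(t)=-\log t$, gives
\begin{equation}\label{step1}
\int_{\Sn}\log\frac g{h_Z}\,d\bV_Z\ge\frac1n\int\log\frac{\det X}{\det\rho}\,dP.
\end{equation}

Since $\tau_1^{-1}+\tau_2^{-1}=\tau_1^{-1}(\tau_1+\tau_2)\tau_2^{-1}$, equation \eqref{MA} shows that
$$
\frac{\det X}{\det\rho}=\frac{V(L_1)V(L_2)}{V(Z)^2}\cdot\frac{\det\rho}{\det(\tau_1+\tau_2)}.
$$
By Jensen's inequality and \eqref{sum},
$$
\int\log\frac{\det(\tau_1+\tau_2)}{\det\rho}\,dP\le\log\Big(\frac1{V(Z)}\int_{\R^n}\det(\tau_1+\tau_2)\,dz\Big)\le\log\frac{V(L_1+L_2)}{V(Z)}.
$$
Together with \eqref{step1}, these two formulas prove \eqref{harm}.

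Suppose that equality holds in \eqref{harm}. Then it holds in \eqref{step1}, so \eqref{eig} is valid. Fix $u\in\supp S_Z$. By \eqref{eig} and \eqref{phiw}, the left side of \eqref{up} has integral $2g(u)$ along every line of direction $u$. So does the right side. Both sides are continuous, so equality holds in \eqref{up} at every point. By the uniqueness of the minimizer in \eqref{par},
$$
\theta(u)\,\tau_1u=(1-\theta(u))\,\tau_2u=Xu=\frac{g(u)}{h_Z(u)}\,\rho u.
$$
Since $g=\theta b_1=(1-\theta)b_2$, we get $\tau_iu=(b_i(u)/h_Z(u))\rho u$ for $i=1,2$. By Lemma \ref{split}, $L_1,L_2$ split with $Z$.

Conversely, suppose that $L_1,L_2$ split with $Z$. By \eqref{dsvol} and \eqref{dsmeas}, both sides of \eqref{harm} equal
$$
\sum_j\frac{d_j}n\log\frac{a_{1j}a_{2j}}{a_{1j}+a_{2j}}.\qedhere
$$
\end{proof}

When $Z$ is a cube, Theorem \ref{thmA} has a simple meaning. Let $\beta(L)$ be the fraction of its circumscribed coordinate box that a convex body $L$ fills. Then $\beta(L_1+L_2)\ge\beta(L_1)\beta(L_2)$.

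For a general zonoid, Jensen's inequality turns \eqref{harm} into a Minkowski inequality for harmonic means.

\begin{corollary}
Let $L_1,L_2$ be origin-symmetric convex bodies, and let $g=h_{L_1}h_{L_2}/(h_{L_1}+h_{L_2})$. For every zonoid $Z$,
$$
\frac1n\int_{\Sn}g\,dS_Z\ge V(Z)^{\frac{n-1}n}\Big(\frac{V(L_1)V(L_2)}{V(L_1+L_2)}\Big)^{\frac1n}.
$$
In particular, if the Wulff shape $W=\{x:x\cdot u\le g(u)\text{ for all }u\in\Sn\}$ is a zonoid, then
$$
V(W)\,V(L_1+L_2)\ge V(L_1)\,V(L_2).
$$
\end{corollary}

\begin{proof}
The first statement follows from \eqref{harm} and $\int\log(g/h_Z)\,d\bV_Z\le\log\int(g/h_Z)\,d\bV_Z$. For the second, take $Z=W$ and use $\int g\,dS_W=nV(W)$; see \cite[Lemma 7.5.1]{Sch}.
\end{proof}

\section{The $L_p$ Minkowski inequality for zonoids ($-1\le p<1$)}

We begin with the case $p=-1$, from which the others will be obtained.

\begin{lemma}\label{minusone}
If $Z$ is a zonoid and $L$ is a convex body in $\R^n$, then
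$$
\int_{\Sn}\frac{h_Z}{b_L}\,d\bV_Z\le\frac{V_1(L,Z)}{V(L)}.
$$
If equality holds, then $L$ splits with $Z$, with coefficients that are values of $b_L/h_Z$.
\end{lemma}

\begin{proof}
By \eqref{width}, Lemma \ref{compare} applies with $X=\tau_L$, $g=b_L$ and $F(t)=1/t$. Here $\tr F(A)=\tr(\tau_L^{-1}\rho)$, so the inequality follows from \eqref{inv}. If equality holds, then \eqref{eig} is valid, and Lemma \ref{split} applies.
\end{proof}

Theorem B is the special case of the next theorem in which $L$ is origin-symmetric and $F(t)=t^p$ for $-1\le p<0$, or $F(t)=-t^p$ for $0<p<1$.

\begin{theorem}\label{thmB}
Let $Z$ be a zonoid and $L$ a convex body in $\R^n$, and let $\lambda_1,\dots,\lambda_n$ be the Steiner numbers of $L$ relative to $Z$. If $F$ is operator convex on $(0,\infty)$, then
\begin{equation}\label{main}
\int_{\Sn}F\Big(\frac{b_L}{h_Z}\Big)\,d\bV_Z\le\frac1n\sum_{i=1}^nF(\lambda_i).
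\end{equation}
If $F$ is not a polynomial of degree at most two, then equality holds if and only if $L$ splits with $Z$.
\end{theorem}

\begin{proof}
Let $r=b_L/h_Z$. Write $\Delta(F)$ for the right side of \eqref{main} minus the left side. This is linear in $F$, and $\Delta(1)=0$. Since $S_Z$ is even, $\int r\,d\bV_Z=V_1(Z,L)/V(Z)$. By \eqref{roots}, $\Delta$ therefore vanishes on affine functions.

For $s\ge0$, the half-width of $L+sZ$ is $(r+s)h_Z$. Lemma \ref{minusone} applied to $L+sZ$, together with \eqref{roots}, gives
\begin{equation}\label{res}
\int_{\Sn}\frac{d\bV_Z}{r+s}\le\frac{V_1(L+sZ,Z)}{V(L+sZ)}=\frac1n\sum_{i=1}^n\frac1{\lambda_i+s}.
\end{equation}
Put
$$
F_s(t)=\frac{(t-1)^2}{t+s}=t-s-2+\frac{(1+s)^2}{t+s}.
$$
By \eqref{res}, $\Delta(F_s)\ge0$.

The values of $r$ and the numbers $\lambda_i$ lie in a compact subset of $\mathbb C\setminus(-\infty,0]$. On this set $(1+s)|F_s|$ is bounded uniformly in $s\ge0$, and $sF_s(t)\to(t-1)^2$ uniformly as $s\to\infty$. Hence $\Delta((t-1)^2)\ge0$. By \eqref{rep} and Fubini's theorem,
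$$
\Delta(F)=\gamma\,\Delta\big((t-1)^2\big)+\int_{[0,\infty)}\Delta(F_s)\,d\nu(s)\ge0.
$$

If $F$ is not a polynomial of degree at most two, then $\nu\neq0$. So $\Delta(F)=0$ forces equality in \eqref{res} for some $s\ge0$. By Lemma \ref{minusone}, there is a direct sum decomposition $Z=\sum Z_j$ such that $L+sZ$ is a translate of $\sum c_jZ_j$. Each $c_j$ is a value of $r+s$, so $c_j>s$. Subtracting support functions shows that $L$ is a translate of $\sum(c_j-s)Z_j$.

Conversely, let $L$ be a translate of $\sum a_jZ_j$. By \eqref{dsvol}, the Steiner numbers are the $a_j$, with multiplicities $d_j$. By \eqref{dsmeas}, both sides of \eqref{main} equal $\sum_j(d_j/n)F(a_j)$.
\end{proof}

Taking $L$ to be a ball, we obtain the $n$-dimensional form of Gage's inequalities for zonoids. In the plane, \eqref{gageiso} says that $\int\kappa^2\,ds$ is at least $\pi$ times the ratio of length to area \cite{G1}.

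\begin{corollary}
If $Z$ is a zonoid in $\R^n$, then
\begin{equation}\label{gagesupp}
\int_{\Sn}h_Z^2\,dS_Z\le\frac{V(Z)}{V(B^n)}\int_{\Sn}h_Z\,du.
\end{equation}
If in addition $\partial Z$ is of class $C^2$ with positive Gauss curvature $\kappa$, then
\begin{equation}\label{gageiso}
\int_{\partial Z}\kappa^2\,d\mathcal H^{n-1}\ge\frac{V(B^n)}{V(Z)}\int_{\Sn}h_Z\,du.
\end{equation}
In each inequality, equality holds if and only if $Z$ is a ball.
\end{corollary}

\begin{proof}
Inequality \eqref{gagesupp} is Lemma \ref{minusone} with $L=B^n$. A ball is not a direct sum of two sets of positive dimension. So equality forces $B^n$ to be a dilate of $Z$.

In the smooth case, regard $\kappa$ as a function of the outer normal. Then $dS_Z=\kappa^{-1}du$, and the Cauchy--Schwarz inequality gives
$$
\Big(\int_{\Sn}h_Z\,du\Big)^2\le\int_{\Sn}h_Z^2\,dS_Z\int_{\Sn}\kappa\,du=\int_{\Sn}h_Z^2\,dS_Z\int_{\partial Z}\kappa^2\,d\mathcal H^{n-1}.
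$$
Now \eqref{gageiso} follows from \eqref{gagesupp}, and equality in \eqref{gageiso} implies equality in \eqref{gagesupp}. Balls give equality in both.
\end{proof}

We close with three remarks.

\medskip
\noindent\emph{Convexity of $F$ is not enough.} Let $Z=B^3$, and let $D$ be a centered unit disc in $\R^3$. Then
$$
V(D+sB^3)=\frac{4\pi}3\,s\Big(s^2+\frac{3\pi}4s+\frac32\Big).
$$
The Steiner numbers of $L=D+\varepsilon B^3$ are therefore $\varepsilon$ and $\varepsilon+\sqrt{3/2}\,e^{\pm i\vartheta}$, where $\cos\vartheta=\frac{3\pi}8\sqrt{2/3}$. Since $0.27<\vartheta<0.28$, we have $\cos10\vartheta<0$. So for $F(t)=t^{10}$ and small $\varepsilon>0$, the right side of \eqref{main} is negative while the left side is positive.

\medskip
\noindent\emph{The range $0<p<1$.} For these $p$ and for $t\in\mathbb C\setminus(-\infty,0]$,
$$
t^p=\frac{p\sin\pi p}\pi\int_0^\infty\log\Big(1+\frac ts\Big)s^{p-1}\,ds.
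$$
Let $K,L$ be origin-symmetric, and put $a=(V(L)/V(K))^{1/n}$. By \eqref{logM} for the pair $K$, $L+sK$, and by the Brunn--Minkowski inequality,
$$
\int_{\Sn}\log\Big(1+\frac{h_L}{s\,h_K}\Big)d\bV_K\ge\frac1n\log\frac{V(L+sK)}{s^nV(K)}=\frac1n\sum_{i=1}^n\log\Big(1+\frac{\lambda_i}s\Big)\ge\log\Big(1+\frac as\Big).
$$
Integrating in $s$ gives $V_p(K,L)/V(K)\ge\frac1n\sum\lambda_i^p\ge a^p$. Thus the second inequality of Theorem B sharpens \eqref{LpM}, and by \cite{OAI} it holds for all origin-symmetric $K$. In terms of the deficit, this argument uses only $D_K(L+sK)\ge0$. The range $p<0$ rests on \eqref{res}, which says that $D_Z(L+sZ)$ is a nonincreasing function of $s$.

\medskip
\noindent\emph{What remains open.} Let $L$ be origin-symmetric, and let $K$ be any convex body that contains the origin and has centroid $c$. The natural extension of \eqref{gage} is
\begin{equation}\label{open}
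\frac1{V(K)}\int_{\Sn}\frac{h_{K-c}^2}{h_L}\,dS_K\le\frac1{V(L)}\int_{\Sn}h_K\,dS_L.
\end{equation}
Lemma \ref{minusone} proves \eqref{open} when $K-c$ is a zonoid. We do not know whether it holds in general.

Suppose that \eqref{open} holds and that $\bV_K=\bV_L$. Expand $h_{K-c}^2=(h_K-c\cdot u)^2$. The term $h_K^2$ contributes exactly the right side of \eqref{open}. The cross term vanishes, because $\int u\,dS_L=0$. Hence $\int(c\cdot u)^2h_L^{-1}\,dS_K\le0$, and so $c=0$. By \cite[Theorem 1.3]{LSX}, $K$ is then obtained from $L$ by dilating direct summands. So \eqref{open} would show that, when the logarithmic Minkowski problem has an origin-symmetric solution, all of its solutions are origin-symmetric.

\begin{thebibliography}{99}

\bibitem{ADM} S. Alesker, S. Dar and V. Milman, \emph{A remarkable measure preserving diffeomorphism between two convex bodies in $\R^n$}, Geom. Dedicata 74 (1999), 201--212.

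\bibitem{Bha} R. Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. 231 (2012), 1974--1997.

\bibitem{Caf} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem{CHLL} S. Chen, Y. Huang, Q.-R. Li and J. Liu, \emph{The $L_p$-Brunn--Minkowski inequality for $p<1$}, Adv. Math. 368 (2020), 107166.

\bibitem{CLZ} S. Chen, Q.-R. Li and G. Zhu, \emph{On the $L_p$ Monge--Amp\`ere equation}, J. Differential Equations 263 (2017), 4997--5011.

\bibitem{CF} D. Cordero-Erausquin and A. Figalli, \emph{Regularity of monotone transport maps between unbounded domains}, Discrete Contin. Dyn. Syst. 39 (2019), 7101--7112.

\bibitem{FHR} U. Franz, F. Hiai and \'E. Ricard, \emph{Higher order extension of L\"owner's theory: operator $k$-tone functions}, Trans. Amer. Math. Soc. 366 (2014), 3043--3074.

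\bibitem{G1} M. E. Gage, \emph{An isoperimetric inequality with applications to curve shortening}, Duke Math. J. 50 (1983), 1225--1229.

\bibitem{G2} M. E. Gage, \emph{Evolving plane curves by curvature in relative geometries}, Duke Math. J. 72 (1993), 441--466.

\bibitem{GrO} M. Green and S. Osher, \emph{Steiner polynomials, Wulff flows, and some new isoperimetric inequalities for convex plane curves}, Asian J. Math. 3 (1999), 659--676.

\bibitem{Gro} M. Gromov, \emph{Convex sets and K\"ahler manifolds}, in: Advances in Differential Geometry and Topology, World Scientific, 1990, 1--38.

\bibitem{vH} R. van Handel, \emph{The local logarithmic Brunn--Minkowski inequality for zonoids}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023, 355--379.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. 277 (2022), no. 1360.

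\bibitem{LSX} Y. Liu, Q. Sun and G. Xiong, \emph{The centered logarithmic Brunn--Minkowski inequality}, arXiv:2610.10152.

\bibitem{Lut} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I: mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 23, 2026, github.com/openai/math.

\bibitem{Sar} C. Saroglou, \emph{Remarks on the conjectured log-Brunn--Minkowski inequality}, Geom. Dedicata 177 (2015), 353--365.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Xi} D. Xi, \emph{A very short unified proof of Dar's conjecture and Log-Brunn--Minkowski in the plane}, arXiv:2609.08495.

\bibitem{Zhu} G. Zhu, \emph{The $L_p$ Minkowski problem for polytopes for $0<p<1$}, J. Funct. Anal. 269 (2015), 1070--1094; arXiv:1406.7503.

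\end{thebibliography}

\end{document}
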